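\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cO}{\mathcal{O}}

\title{Bernoulli polynomials of different degrees have no non-trivial common zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove that a complex number other than $0$, $\frac12$, $1$ is a zero of at most one
Bernoulli polynomial. For consecutive degrees this is the theorem of Brillhart and Dilcher
that Bernoulli polynomials have simple zeros. The proof has two parts. The first is $2$-adic:
it rules out degrees of equal parity, and shows that for degrees of opposite parity a common zero
$\alpha$ would make $(\alpha-\frac12)^2$ rational or quadratic. The second is $3$-adic and
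eliminates this last possibility.
\end{abstract}

\tableofcontents

\section{Introduction and overview} \label{intro}

\textbf{(\ref{intro}.1)} The Bernoulli polynomials $B_n(x) \in \mathbb{Q}[x]$ are defined by
\[ \frac{Te^{xT}}{e^T-1} = \sum_{n \geq 0} B_n(x) \frac{T^n}{n!}. \]
Those of odd degree $n \geq 3$ all vanish at $0$, $\frac12$ and $1$. We call these three numbers
\emph{trivial}, and study the following question.

\begin{prob}[The common zero problem] \label{problem}
Can two Bernoulli polynomials of different degrees have a non-trivial complex zero in common?
\end{prob}

\noindent Inkeri \cite{In} showed in 1959 that all rational zeros are trivial. Since
$B_n'(x) = nB_{n-1}(x)$, the case of degrees $n-1$ and $n$ asks whether $B_n(x)$ can have a multiple zero.
Brillhart \cite{Br} excluded this for odd $n$ in 1969, and Dilcher \cite{Di} did so for even $n$ in 2008.
Their theorem enters, for instance, the determination by Gun and Saha of the poles of multiple Hurwitz zeta
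functions \cite{GS}.

It is expected that $B_n(x)$, with its trivial factors removed, is irreducible over $\mathbb{Q}$ for $n \geq 4$,
except that $B_{11}(x)$ is divisible by $x^2-x-1$. This would essentially answer Problem~\ref{problem}.
Irreducibility is known for various special degrees, beginning with Carlitz \cite{Ca}, but not in
general, and to our knowledge Problem~\ref{problem} has remained open as well. The corresponding question
for Legendre polynomials is Stieltjes' conjecture, for which a proof was recently given by Deng \cite{De}.\\

\noindent \textbf{(\ref{intro}.2)} We answer Problem~\ref{problem} for all pairs of degrees, without
passing through irreducibility.

\begin{thm} \label{main}
A complex number other than $0$, $\frac12$, $1$ is a zero of at most one Bernoulli polynomial. More precisely,
for $1 \leq m < n$,
\[ \gcd\big(B_m(x),B_n(x)\big) = \left\{ \begin{array}{ll}
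 1 & \text{if $m$ or $n$ is even,} \\
 x - \frac12 & \text{if $m=1$ and $n$ is odd,} \\
 x(x-\frac12)(x-1) & \text{if $m \geq 3$ and $m,n$ are odd.}
\end{array} \right. \]
\end{thm}

\noindent Thus $B_n(x)$ shares a non-trivial zero with none of its derivatives of orders $1, \dots, n-1$.
The results quoted in \textbf{(\ref{intro}.1)} are not used in the proof. Since the Hurwitz zeta function satisfies
$\zeta(1-n,a) = -B_n(a)/n$ for $n \geq 1$, we also obtain:

\begin{cor}
If $a > 0$ and $a \neq \frac12, 1$, then $\zeta(s,a)$ vanishes for at most one integer $s \leq 0$.
\end{cor}

\noindent \emph{Remark.} The statement is sensitive to the constant terms. The polynomials
$B_n(x) - B_n(0)$, which express sums of powers, do have non-trivial common zeros: for both $n=10$ and
$n=11$ they are divisible by $x^2-x-1$.\\

\noindent \textbf{(\ref{intro}.3)} In Section~\ref{general} we use the duplication formula to put the
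equation $B_n(\alpha)=0$ in the form
\[ \left( \frac{\alpha}{\alpha-1} \right)^n = - \frac{F_n(1/(1-\alpha))}{F_n(1/\alpha)}, \]
where the polynomials $F_n$ vary $2$-adically in a controlled way with $n$.
In Sections~\ref{equal} and~\ref{opposite} we compare two such equations. The outcome is:

\begin{thm} \label{twoadic}
Let $m \neq n$, and let $\alpha$ be a non-trivial common zero of $B_m(x)$ and $B_n(x)$. Then, after
interchanging $m$ and $n$ if necessary,
\begin{itemize}
 \item $m \equiv 10 \bmod 20$ and $n \equiv 7 \bmod 10$,
 \item $(\alpha - \frac12)^2$ has degree at most $2$ over $\mathbb{Q}$.
\end{itemize}
\end{thm}

\noindent \emph{Example.} The degrees $10$ and $7$ show why these classes survive. Write $X = \alpha(1-\alpha)$.
The non-trivial zeros of $B_7(x)$ are given by $3X^2+3X+1=0$, and at such a zero
$2B_{10}(\alpha) = \frac{4}{99}(11X+1)$. This is not zero, but it does vanish modulo $4$.\\

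\noindent \textbf{(\ref{intro}.4)} In Section~\ref{three} we change the prime and deal with what is left.

\begin{thm} \label{threeadic}
Let $m \equiv 10 \bmod 20$, and let $\alpha$ be a zero of $B_m(x)$ such that $(\alpha-\frac12)^2$ has degree at
most $2$ over $\mathbb{Q}$. Then $B_n(\alpha) \neq 0$ for all $n \neq m$.
\end{thm}

\noindent \textbf{(\ref{intro}.5)} Several ingredients are classical. Congruences modulo $2$ for Bernoulli
polynomials already underlie \cite{Br} and \cite{Di}. Our polynomials $F_n$ are instances of the series by which
$p$-adic Hurwitz zeta functions are constructed \cite[Chapter~5]{Wa}. Treating the index of a sequence as a
$p$-adic variable in order to limit its zeros is Skolem's method.

\section{General constraints on the zeros} \label{general}

\noindent \textbf{(\ref{general}.1)} Write $B_k = B_k(0)$. We use the standard identities
\begin{align}
 B_n(x+y) &= \sum_{k=0}^n \binom{n}{k} B_k(y) x^{n-k}, \label{addition} \\
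 B_n(1-x) &= (-1)^n B_n(x), \label{reflection} \\
 B_n(x) &= 2^{n-1} \left( B_n\!\left(\tfrac{x}{2}\right) + B_n\!\left(\tfrac{x+1}{2}\right) \right). \label{duplication}
\end{align}
They give $B_k(\frac12) = (2^{1-k}-1)B_k$. We have $B_0=1$, $B_1 = -\frac12$, and $B_k=0$ for odd $k \geq 3$.
By the von Staudt--Clausen theorem \cite[Chapter~5]{Wa},
\begin{equation} \label{staudt}
 pB_k \in -1 + p\mathbb{Z}_p \qquad \text{for $p \in \{2,3\}$ and all even $k \geq 2$.}
\end{equation}
In particular, a Bernoulli polynomial of even degree has no trivial zeros.

All zeros under consideration are algebraic. For $p=2,3$ we fix an embedding of $\overline{\mathbb{Q}}$ in
$\mathbb{C}_p$, and denote by $v_p$ the valuation with $v_p(p)=1$. Until the end of Section~\ref{opposite} we work
in $\mathbb{C}_2$. We write $\cO$ for its valuation ring, and $a \equiv b \bmod c$ for $a - b \in c\,\cO$. Note that
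congruence modulo $2$ is stronger than equality in the residue field $\overline{\mathbb{F}}_2$.
Congruences between polynomials or power series are meant coefficientwise.\\

\noindent \textbf{(\ref{general}.2)} Put $\beta_k = 2^kB_k/k!$, so that
\[ \beta_0 = 1, \quad \beta_1 = -1, \quad \beta_2 = \tfrac13, \quad \beta_3 = 0, \quad \beta_4 = -\tfrac1{45}, \quad \beta_5 = 0. \]
Since $v_2(k!) \leq k-1$ for $k \geq 1$, it follows from (\ref{staudt}) that every $\beta_k$ lies in $\mathbb{Z}_2$.
For $n \geq 1$ define polynomials in $\mathbb{Z}_2[U]$ by
\[ G_n(U) = \sum_{k \geq 1} \beta_k (n-1)(n-2) \cdots (n-k+1) U^k, \qquad F_n(U) = 1 + nG_n(U). \]
The product is empty for $k=1$ and zero for $k>n$. By (\ref{addition}) we have $2^nB_n(x/2) = x^nF_n(1/x)$.
Hence (\ref{reflection}) and (\ref{duplication}) yield
\begin{equation} \label{twoterm}
 2B_n(x) = x^n F_n\!\left(\frac1x\right) + (x-1)^n F_n\!\left(\frac1{1-x}\right).
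\end{equation}
Throughout, $P(U) = U+U^2$.

\begin{lem} \label{congruences}
Let $m$ and $n$ be distinct positive integers.
\begin{enumerate}
 \item If both are odd, then
 \[ F_n \equiv 1-U \bmod 2, \qquad \frac{F_n-F_m}{n-m} \equiv P \bmod 2. \]
 \item If both are even, then
 \[ G_n \equiv P \bmod 2, \qquad \frac{G_n-G_m}{n-m} \equiv P^2 \bmod 2. \]
\end{enumerate}
\end{lem}

\noindent \textsc{Proof:} If $f \in \mathbb{Z}[T]$ and $m \equiv n \bmod 2$, then
$(f(n)-f(m))/(n-m) \equiv f'(n) \bmod 2$. Suppose that $f$ is a product of factors $T-i$. Then $f'(n)$ is odd
if exactly one of the numbers $n-i$ is even, and $f'(n)$ is even if at least two of them are.

Let $n$ be odd. The coefficient of $U^k$ in $F_n$ is $\beta_k n(n-1)\cdots(n-k+1)$. For $k=1$ it equals $-n$.
The product contains exactly one even factor for $k=2$, and at least two for $k \geq 4$. As $\beta_2$ is a unit
and $\beta_3=0$, the first statement follows.

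Let $n$ be even. The coefficients of $U$ and $U^2$ in $G_n$ are $-1$ and $(n-1)/3$. The product
$(n-1)\cdots(n-k+1)$ contains exactly one even factor for $k=4$, and at least two for $k \geq 6$. As $\beta_4$ is a
unit and $\beta_3=\beta_5=0$, we get $G_n \equiv U+U^2$, and the difference quotient is congruent to
$U^2+U^4 \equiv P^2$. \hfill $\blacksquare$\\

\noindent \textbf{(\ref{general}.3)} We can now locate the zeros.

\begin{lem} \label{location}
Let $\alpha$ be a non-trivial zero of $B_n(x)$. Then $v_2(\alpha) = v_2(\alpha-1) \leq 0$. If $n$ is odd, then
$v_2(\alpha) = v_2(\alpha-1) = 0$, and no other zero of $B_n(x)$ has the same residue as $\alpha$.
\end{lem}

\noindent \textsc{Proof:} By (\ref{twoterm}) we have $2B_n(x) \in \mathbb{Z}_2[x]$. If $n$ is even, then
\[ 2B_n(x) \equiv x^n + (x+1)^n \bmod 2. \]
The right-hand side is odd at $0$ and at $1$, so neither $\alpha$ nor $\alpha-1$ has positive valuation. Since
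they differ by $1$, their valuations are then equal.

If $n$ is odd, then $n \geq 3$ because $\alpha$ is non-trivial, and Lemma~\ref{congruences} gives
\[ 2B_n(x) \equiv x(x+1)\left( x^{n-2} + (x+1)^{n-2} \right) \bmod 2. \]
This reduction has degree $n-1$. It has $n-1$ distinct roots in $\overline{\mathbb{F}}_2$, namely $0$, $1$ and the
elements $\xi/(\xi+1)$ with $\xi^{n-2}=1$, $\xi \neq 1$. By Gauss's lemma, exactly $n-1$ zeros of $B_n(x)$ lie in
$\cO$, and their residues are distinct. The zero outside $\cO$ is $\frac12$, and the zeros with residues $0$ and
$1$ are $0$ and $1$. The claim follows. \hfill $\blacksquare$\\

\noindent \textbf{(\ref{general}.4)} To a non-trivial zero $\alpha$ of $B_n(x)$ we attach the numbers
\[ u = \frac1\alpha, \qquad w = \frac1{1-\alpha}, \qquad s = \frac1{\alpha(1-\alpha)}, \qquad \rho = \frac{\alpha}{\alpha-1}. \]
They depend on $\alpha$ only. By Lemma~\ref{location} they lie in $\cO$, and $\rho$ is a unit. We have $s \neq 0$, and
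$u \neq w$ because $\alpha \neq \frac12$. One checks that
\begin{equation} \label{relations}
 1-u = \rho^{-1}, \qquad 1-w = \rho, \qquad s = u+w = uw = 2 - \rho - \rho^{-1},
\end{equation}
and therefore
\begin{equation} \label{Prelations}
 P(u)+P(w) = s(s-1), \qquad P(u)-P(w) = (u-w)(s+1).
\end{equation}
Modulo $2$, the pair $(F_n(u),F_n(w))$ is congruent to $(1,1)$ if $n$ is even and to $(\rho^{-1},\rho)$ if $n$ is odd.
So both entries are units, and (\ref{twoterm}) becomes
\begin{equation} \label{basic}
 \rho^n = - \frac{F_n(w)}{F_n(u)}.
\end{equation}

\begin{lem} \label{firstorder}
Let $\alpha$ be a non-trivial zero of $B_n(x)$.
\begin{enumerate}
 \item If $n$ is odd, then $s$ is a unit and $\rho^{n-2} \equiv 1 \bmod 2$.
 \item If $n$ is even, then $\rho^n \equiv -1 + n(s^2+s) \bmod 4$.
\end{enumerate}
\end{lem}

\noindent \textsc{Proof:} For odd $n$, Lemma~\ref{location} shows that $s$ is a unit, and (\ref{basic}) gives
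$\rho^n \equiv \rho^2 \bmod 2$. For even $n$ we have $F_n \equiv 1+nP \bmod 4$. Since $n \equiv -n \bmod 4$,
equation (\ref{basic}) gives $\rho^n \equiv -1 + n(P(u)+P(w)) \bmod 4$. Now use (\ref{Prelations}).
\hfill $\blacksquare$\\

\noindent \textbf{(\ref{general}.5)} The first of these congruences places $\rho$ close to a root of unity.

\begin{lem} \label{unity}
Suppose that $\rho^q \equiv 1 \bmod 2$ for some odd $q \geq 1$. Then $\rho \equiv \zeta \bmod 2$ for a $q$th root of
unity $\zeta$. If $h \geq 1$ is any integer with $\rho^h \equiv 1 \bmod 2$, then $\zeta^h = 1$ and
$\rho^h \equiv 1 \bmod 2h$.
\end{lem}

\noindent \textsc{Proof:} Distinct roots of unity of odd order have distinct residues. So at most one factor of
$\rho^q - 1 = \prod_{\zeta^q=1} (\rho-\zeta)$ is a non-unit, and that factor is divisible by $2$. Write
$\rho = \zeta \rho_1$ with $\rho_1 \in 1+2\cO$. If $\rho^h \equiv 1 \bmod 2$, then $\zeta^h$ has residue $1$, whence
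$\zeta^h=1$ and $\rho^h = \rho_1^h$. Finally, squaring maps $1+2^j\cO$ into $1+2^{j+1}\cO$ for every $j \geq 1$.
\hfill $\blacksquare$\\

\noindent For zeros in even degree, this situation is very restrictive.

\begin{prop} \label{fifth}
Let $m$ be even and let $\alpha$ be a zero of $B_m(x)$.
\begin{enumerate}
 \item Suppose that $\rho^q \equiv 1 \bmod 2$ for some odd $q \geq 1$. Then $\rho$ is congruent modulo $2$ to a primitive
 fifth root of unity, $5 \mid q$, and $m \equiv 10 \bmod 20$.
 \item In all cases, $v_2(s^2-1) < 2$.
\end{enumerate}
\end{prop}

\noindent \textsc{Proof:} For the first statement, let $\zeta$ be as in Lemma~\ref{unity}. By Lemma~\ref{firstorder}
we have $\rho^m \equiv 1 \bmod 2$, so $\zeta^m=1$ and $\rho^m \equiv 1 \bmod 4$. Lemma~\ref{firstorder} now reads
\[ m(s^2+s) \equiv 2 \bmod 4. \]
This forces $m \equiv 2 \bmod 4$ and $s^2+s+1 \equiv 0 \bmod 2$. By (\ref{relations}) we have
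$s \equiv \zeta+\zeta^{-1} \bmod 2$, so that
\[ \zeta^2 + \zeta + 1 + \zeta^{-1} + \zeta^{-2} \equiv 0 \bmod 2. \]
Thus the residue of $\zeta$ has order $5$, and so has $\zeta$. Consequently $5$ divides both $q$ and $m$.

For the second statement, suppose that $s \equiv 1 \bmod 2$. Then $\rho^2+\rho+1 = \rho(3-s)$ is divisible by $2$, so
$\rho^3 \equiv 1 \bmod 2$. This contradicts the first statement with $q=3$. Hence $v_2(s-1) < 1$, and then
$v_2(s+1) = v_2(s-1)$. \hfill $\blacksquare$

\section{Degrees of equal parity} \label{equal}

\noindent \textbf{(\ref{equal}.1)} Two odd degrees are handled by what we already have.

\begin{prop} \label{oddodd}
Bernoulli polynomials of distinct odd degrees have no non-trivial common zero.
\end{prop}

\noindent \textsc{Proof:} Let $\alpha$ be such a zero, for the degrees $m<n$, and put $h=n-m$. By
Lemma~\ref{congruences},
\[ F_n(u) \equiv F_m(u) + hu(1-u) \bmod 2h, \]
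while $F_m(u)$ is a unit congruent to $1-u$ modulo $2$. Therefore
\[ F_n(u)/F_m(u) \equiv 1+hu \bmod 2h, \]
and the same holds with $w$ in place of $u$. Divide equation (\ref{basic}) for $n$ by the one for $m$. As $h$ is even, we find
\[ \rho^h \equiv \frac{1+hw}{1+hu} \equiv 1 + h(u+w) = 1+hs \bmod 2h. \]
In particular $\rho^h \equiv 1 \bmod 2$. By Lemma~\ref{firstorder}, we may apply Lemma~\ref{unity} with $q=n-2$, and it gives
$\rho^h \equiv 1 \bmod 2h$. So $s \equiv 0 \bmod 2$, whereas $s$ is a unit. \hfill $\blacksquare$\\

\noindent \textbf{(\ref{equal}.2)} For even degrees we eliminate $\rho$ by taking logarithms. Let
$\mathbb{Z}_2\langle U \rangle$ be the ring of power series over $\mathbb{Z}_2$ whose coefficients tend to $0$. It is
$2$-adically complete, and its elements can be evaluated at any point of $\cO$. For even $n \geq 2$ put
\begin{equation} \label{defA}
 A_n(U) = \frac1n \log F_n(U) = \sum_{j \geq 1} \frac{(-1)^{j-1}n^{j-1}}{j} \, G_n(U)^j.
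\end{equation}
We have $v_2(n^{j-1}/j) \geq j-1-v_2(j)$, which is non-negative and tends to infinity. So the series converges in
$\mathbb{Z}_2\langle U \rangle$. The next lemma measures how $A_n$ moves with $n$.

\begin{lem} \label{variation}
Let $m$ and $n$ be distinct even positive integers. Then there are $e \in \mathbb{Z}$ and
$R \in \mathbb{Z}_2\langle U \rangle$ such that
\[ \frac{A_n-A_m}{n-m} = \frac12 P^2 + eP^4 + 2U^2R. \]
\end{lem}

\noindent \textsc{Proof:} By (\ref{defA}), the left-hand side equals $\sum_{j \geq 1} (-1)^{j-1}(C_j+D_j)$, where
\[ C_j = \frac{n^{j-1}-m^{j-1}}{j(n-m)} \, G_n^j, \qquad
   D_j = \frac{m^{j-1}}{j} \cdot \frac{G_n-G_m}{n-m} \cdot \sum_{i=0}^{j-1} G_n^iG_m^{j-1-i}. \]
We determine these terms modulo $2\mathbb{Z}_2\langle U \rangle$ with the help of Lemma~\ref{congruences}.
\begin{itemize}
 \item For $j=1$ we have $C_1=0$ and $D_1 \equiv P^2$.
 \item For $j=2$, the congruence $G_n \equiv P \bmod 2$ implies $G_n^2 \equiv P^2 \bmod 4$, so
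 $C_2 = \frac12 G_n^2 \equiv \frac12 P^2$. Also $D_2 \equiv 0$, since $m/2$ is an integer and $G_n+G_m \equiv 0 \bmod 2$.
 \item For $j \geq 3$ we have $j-1-v_2(j) \geq 1$, so $D_j \equiv 0$. The scalar factor in $C_j$ has valuation at
 least $j-2-v_2(j)$. This is at least $1$ unless $j=4$, so $C_j \equiv 0$ for $j \neq 4$. Finally
 $C_4 \equiv eP^4$, where $e = (m^2+mn+n^2)/4 \in \mathbb{Z}$.
\end{itemize}
The sum is thus congruent to $P^2 - \frac12P^2 - eP^4 \equiv \frac12P^2+eP^4$. Both $A_n$ and $A_m$ are of the form
$-U + O(U^2)$, and $U$ divides $P$. Hence the remainder is divisible by $U^2$. \hfill $\blacksquare$

\begin{prop} \label{eveneven}
Bernoulli polynomials of distinct even degrees have no common zero.
\end{prop}

\noindent \textsc{Proof:} Let $\alpha$ be a common zero for the even degrees $m \neq n$. It is non-trivial, and
(\ref{basic}) gives
\[ \left( \frac{F_n(w)}{F_n(u)} \right)^m = \rho^{mn} = \left( \frac{F_m(w)}{F_m(u)} \right)^n. \]
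The four values of $F_m$ and $F_n$ lie in $1+2\cO$, where the logarithm is a homomorphism. Taking logarithms and
dividing by $mn$, we obtain
\[ A_n(w) - A_n(u) = A_m(w) - A_m(u). \]
So the power series of Lemma~\ref{variation} takes the same value at $u$ and at $w$, that is,
\begin{equation} \label{samevalue}
\begin{split}
 \left( P(u)^2-P(w)^2 \right) & \left( \tfrac12 + eP(u)^2 + eP(w)^2 \right) \\
  & = -2\left( u^2R(u) - w^2R(w) \right).
\end{split}
\end{equation}
We compare valuations after dividing by $(u-w)s \neq 0$.

By (\ref{Prelations}), the first factor on the left is $(u-w)s(s^2-1)$. The second factor has valuation $-1$. On the
right, the numbers $d_k = (u^k-w^k)/(u-w) \in \cO$ satisfy $d_k = s(d_{k-1}-d_{k-2})$ for $k \geq 2$, because
$u+w=uw=s$. Hence $d_k \in s\cO$ for all $k \geq 2$, and the right-hand side of (\ref{samevalue}) lies in $2(u-w)s\cO$.

We conclude that $v_2(s^2-1) - 1 \geq 1$, in contradiction with Proposition~\ref{fifth}. \hfill $\blacksquare$

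\section{Constraints for degrees of opposite parity} \label{opposite}

\noindent \textbf{(\ref{opposite}.1)} When the parities differ, the two parts of Lemma~\ref{firstorder} must hold
together. This leaves room for very few common zeros.

\begin{prop} \label{mixed}
Let $m$ be even and $n$ odd, and suppose that the set $Z$ of common zeros of $B_m(x)$ and $B_n(x)$ is not empty. Then
$m \equiv 10 \bmod 20$, $n \equiv 7 \bmod 10$, and $\#Z \leq 4$.
\end{prop}

\noindent \textsc{Proof:} Let $\alpha \in Z$. It is non-trivial because $m$ is even. By Lemma~\ref{firstorder},
Proposition~\ref{fifth} applies with $q=n-2$. This gives the congruences for $m$ and $n$, and shows that the
residue of $\rho$ is one of the four primitive fifth roots of unity in $\overline{\mathbb{F}}_2$. So the residue of
$\alpha = \rho/(\rho-1)$ takes at most four values as $\alpha$ runs through $Z$. By Lemma~\ref{location} applied to
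$B_n(x)$, distinct elements of $Z$ have distinct residues. \hfill $\blacksquare$\\

\noindent \textbf{(\ref{opposite}.2)} \textsc{Proof of Theorem~\ref{twoadic}:} By Propositions~\ref{oddodd}
and~\ref{eveneven} we may assume that $m$ is even and $n$ is odd. Proposition~\ref{mixed} then gives the two
congruences. By (\ref{reflection}), the involution $x \mapsto 1-x$ acts on $Z$, and it has no fixed point since
$\frac12 \notin Z$. So $(x-\frac12)^2$ takes at most two values on $Z$. As $Z$ is stable under
$\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$, all conjugates of $(\alpha-\frac12)^2$ are among these values.
\hfill $\blacksquare$

\section{The degrees congruent to $10$ modulo $20$} \label{three}

\noindent \textbf{(\ref{three}.1)} We now work in $\mathbb{C}_3$. Let $m$ and $\alpha$ be as in Theorem~\ref{threeadic},
and put $z = \alpha - \frac12 \neq 0$. Since $z^2$ has degree at most $2$ over $\mathbb{Q}_3$,
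\begin{itemize}
 \item $v_3(z^2) \in \frac12\mathbb{Z}$,
 \item if $v_3(z) \geq 0$, then the residue of $z^2$ lies in $\mathbb{F}_9$.
\end{itemize}
Let $c_k = B_{2k}(\frac12) = (2^{1-2k}-1)B_{2k}$. By (\ref{staudt}) we have $3c_k \in -1+3\mathbb{Z}_3$ for all $k \geq 1$.
Since $B_j(\frac12)=0$ for odd $j$, identity (\ref{addition}) reads
\begin{equation} \label{centered}
 B_n(\tfrac12+Y) = Y^n + \sum_{k \geq 1} \binom{n}{2k} c_k Y^{n-2k}.
\end{equation}

\begin{lem} \label{nonintegral}
We have $v_3(z) < 0$.
\end{lem}

\noindent \textsc{Proof:} By (\ref{centered}), the polynomial $3B_m(\frac12+Y)$ lies in $\mathbb{Z}_3[Y]$, and its
reduction modulo $3$ is
\[ S(Y) = -\sum_{k \geq 1} \binom{m}{2k} Y^{m-2k} = Y^m + (Y+1)^m + (Y-1)^m. \]
If $v_3(z) \geq 0$, then the residue $y$ of $z$ satisfies $S(y)=0$ and $y^2 \in \mathbb{F}_9$. Write $m=10r$ with $r$
odd. We distinguish three cases.
\begin{itemize}
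 \item First case: $y \in \mathbb{F}_3$. Then $S(y) = 0+1+1 \neq 0$.
 \item Second case: $y \in \mathbb{F}_9 \setminus \mathbb{F}_3$. As $S(Y+1)=S(Y)$, we may translate $y$ by an element of
 $\mathbb{F}_3$ so that $y^2=-1$. Then $(y \pm 1)^2 = \pm 2y$. Since $m/2$ is odd, $S(y) = -1 \neq 0$.
 \item Third case: $y \notin \mathbb{F}_9$. Then $y^9=-y$, so $y^{10} = -y^2$ and
 $(y \pm 1)^{10} = (-y \pm 1)(y \pm 1) = 1-y^2$. Hence
 \[ S(y) = (-y^2)^r - (1-y^2)^r. \]
 Raising to an odd power is a bijection of $\mathbb{F}_9$, so again $S(y) \neq 0$. \hfill $\blacksquare$
\end{itemize}

\noindent \textbf{(\ref{three}.2)} Put $t = z^{-2}$ and $\tau = v_3(t)$, so that $\tau$ is a positive element of
$\frac12\mathbb{Z}$. By (\ref{centered}), the equation $B_n(\alpha)=0$ is equivalent to
\begin{equation} \label{tequation}
 1 + \sum_{k \geq 1} \binom{n}{2k} c_k t^k = 0.
\end{equation}

\begin{lem} \label{modthree}
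If $B_n(\alpha)=0$, then either $\tau=1$ and $n \equiv 2 \bmod 3$, or $\tau=\frac12$ and $n \equiv 1 \bmod 3$.
\end{lem}

\noindent \textsc{Proof:} The $k$th term of the sum in (\ref{tequation}) has valuation
$v_3\binom{n}{2k} + k\tau - 1$. These valuations cannot all be positive, so $\tau \leq 1$.

If $\tau=1$, they are positive for $k \geq 2$. Hence $3 \nmid \binom n2$, which means that $n \equiv 2 \bmod 3$.

If $\tau=\frac12$, they are non-negative for $k=2$ and positive for $k \geq 3$. The first term cannot be the only one of
negative valuation, so $3 \mid \binom n2$, that is, $n \not\equiv 2 \bmod 3$. The first term then has positive valuation,
which forces $3 \nmid \binom n4$. As $4\binom n4 = n\binom{n-1}{3}$, it follows that $3 \nmid n$. \hfill $\blacksquare$\\

\noindent \textbf{(\ref{three}.3)} \textsc{Proof of Theorem~\ref{threeadic}:} Suppose that $B_n(\alpha)=0$ for some
$n \neq m$, and put $h=n-m$. Lemma~\ref{modthree} applies to both $m$ and $n$, so $m \equiv n \not\equiv 0 \bmod 3$.
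Subtracting the two equations (\ref{tequation}) gives the finite sum
\begin{equation} \label{difference}
 \sum_{k \geq 1} \delta_{2k} \, c_k t^k = 0, \qquad \text{where} \quad \delta_j = \frac1h \left( \binom nj - \binom mj \right).
\end{equation}
We show that the term $k=2$ has smaller valuation than every other term, which is impossible.

Let $f(T) = T(T-1)(T-2)(T-3)$. Since $3 \mid h$, the integer $24\delta_4 = (f(n)-f(m))/h$ is congruent to $f'(n)$
modulo $3$. Exactly one of $n$, $n-1$, $n-2$, $n-3$ is divisible by $3$, so $3 \nmid f'(n)$. Thus $v_3(\delta_4)=-1$, and
the term $k=2$ has valuation exactly $2\tau-2$.

Next, $\delta_2 = (m+n-1)/2$. If $\tau=\frac12$, the term $k=1$ has valuation at least $-\frac12 > 2\tau-2$. If $\tau=1$,
then $m \equiv n \equiv 2 \bmod 3$, so $v_3(\delta_2) \geq 1$ and this term has valuation at least $1 > 2\tau-2$.

Finally let $k \geq 3$ and $\ell = \lfloor \log_3 2k \rfloor$. Vandermonde's identity, which holds for $h$ of either sign, gives
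\[ \delta_{2k} = \sum_{i=1}^{2k} \frac1i \binom{h-1}{i-1} \binom{m}{2k-i}. \]
So $v_3(\delta_{2k}) \geq -\ell$, and the valuation of the $k$th term exceeds $2\tau-2$ by at least
\[ (k\tau - 1 - \ell) - (2\tau-2) \geq \frac k2 - \ell. \]
For $\ell=1$ this is positive because $k \geq 3$. For $\ell \geq 2$ it is positive because $2k \geq 3^\ell > 4\ell$.
This contradicts (\ref{difference}). \hfill $\blacksquare$\\

\noindent \textbf{(\ref{three}.4)} \textsc{Proof of Theorem~\ref{main}:} Theorems~\ref{twoadic} and~\ref{threeadic}
together show that every common zero of $B_m(x)$ and $B_n(x)$, for $m \neq n$, is trivial. We saw in
\textbf{(\ref{general}.1)} that there are no trivial zeros in even degree. We have $B_1(x) = x-\frac12$. For odd $n \geq 3$
the polynomial $B_n(x)$ vanishes at $0$, $\frac12$ and $1$, and these zeros are simple because
$B_n'(x) = nB_{n-1}(x)$ with $n-1$ even. The formula for the greatest common divisor follows. \hfill $\blacksquare$

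\end{document}
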